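\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\hmu}{\hat\mu_n}
\newcommand{\tth}{\tilde\theta_n}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}

\title{A short proof of the deviations bound for\\ differentially private multivariate medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
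\maketitle

\begin{abstract}
A multivariate median can be released privately by running the exponential mechanism on a depth function.
Ramsay, Jagannath and Chenouri proved a finite-sample deviations bound for this estimator under Gaussian and uniform priors.
We give a short, self-contained proof, with an explicit constant and fewer hypotheses.
It consists of one symmetrization, one comparison of densities and the choice of a small cube.
Talagrand's inequality, covering numbers and small-ball estimates are not needed.
We recover the original statement outside two extreme ranges of the parameters, and we show by counterexample that it fails as printed in both of these ranges.
\end{abstract}

\section{Introduction}

Publishing a statistic should not expose the people whose data went into it.
Differential privacy \citep{DMNS06} makes this requirement precise, and it has long been known to sit well with robust estimation \citep{DL09}.
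Medians are therefore natural statistics to privatize.
This note concerns multivariate medians under pure differential privacy.

Much of the work on private location estimation is about means.
\citet{KLSU19} treat Gaussian and product measures, and \citet{HKM22} treat measures with bounded covariance.
For the univariate median, \citet{TVZ20} obtain optimal rates.
In higher dimensions, a median is usually defined by maximizing a depth function, such as the halfspace depth of \citet{Tukey75}.
\citet{LKKO21} analyze the exponential mechanism for this depth and Gaussian data, by combining uniform convergence with a volume estimate.

The general result is due to \citet{RJC22}, henceforth RJC.
Their main theorem covers every depth function that obeys a regularity condition, and it requires no moments.
Its proof starts from a covering number bound and the inequality of \citet{Tal94}.
From these it derives a tail bound involving a calibration function and a rate function of the prior, and then inverts that bound.
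It ends by estimating the prior mass of a Euclidean ball.
For the Gaussian prior this uses the non-central chi-squared law and the incomplete gamma function, and for the uniform prior it uses the volume of the ball and a case analysis at the boundary.
\citet{RJC25} extend the tail bound to other Gibbs measures.
We know of no shorter proof of the general theorem.

\subsection{Our contributions}

Like RJC and \citet{LKKO21}, we combine uniform convergence with a lower bound on prior mass.
The tools are classical, and we credit them in Remark~\ref{rem:credit}.
What we add is the following.

\begin{itemize}
\item We prove the deviations bound (Theorem~\ref{thm:main}) from first principles.
We bound the depth lost by the estimator at a fixed confidence level, and convert depth into distance only in the last line.
No auxiliary functions of the prior appear, and there is no tail bound to invert.
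\item We replace balls by cubes.
The prior mass of a cube is at least its volume times the minimum of the density on it, and this suffices for both priors.
\item We remove the three side conditions in the Gaussian case, and the dependence on the distance to the boundary in the uniform case.
\item We show that the two restrictions which we do impose cannot be dropped (Proposition~\ref{prop:false}).
\end{itemize}

\section{Main results}

We first fix the setting, which is that of RJC.
Throughout, $X_1,\dots,X_n$ are i.i.d.\ from a probability measure $\mu$ on $\R^d$, and $\hmu$ is their empirical measure.
The norm $\norm{\cdot}$ and the distance $\dist$ are Euclidean, and $\vee,\wedge$ denote maximum and minimum.

\subsection{Differential privacy}

A randomized statistic is \emph{$\epsilon$-differentially private} if changing one observation changes the probability of any event by a factor of at most $e^\epsilon$.
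Given an objective $\D$, a prior $\pi$ and $\beta>0$, the \emph{exponential mechanism} draws $\tth$, conditionally on the data, from the probability measure
\begin{equation}\label{eq:mech}
Q(dx)\propto \exp\big(\beta\,\D(x,\hmu)\big)\,\pi(dx).
\end{equation}
If one observation can change $\D(x,\hmu)$ by at most $K/n$, then the choice $\beta=n\epsilon/(2K)$ makes $\tth$ $\epsilon$-differentially private \citep{MT07}.

\subsection{The depth function framework}

A depth function assigns to a point $x$ and a probability measure $\nu$ a number $\D(x,\nu)\ge0$ that describes how central $x$ is.
Its maximizers are the medians of $\nu$.
The basic example is the halfspace depth
\[
\HD(x,\nu)=\inf_{\norm{u}=1}\nu\big(\{y: y^\top u\le x^\top u\}\big).
\]
For $\nu$ in some admissible class, a depth is usually required to be invariant under rigid motions, maximal at a center of symmetry, decreasing along rays and vanishing at infinity \citep[compare][]{ZS00}.
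Our proof uses none of these four axioms.

\subsection{A finite-sample deviations bound}

For a class $\sF$ of Borel functions from $\R^d$ to $[0,1]$, let $d_\sF(\nu,\nu')=\sup_{g\in\sF}|\int g\,d(\nu-\nu')|$.
A family of sets \emph{shatters} a finite set $T$ if its members cut out every subset of $T$.
We say that $\sF$ has VC dimension at most $V$ if the subgraphs $\{(x,u):u<g(x)\}$, $g\in\sF$, shatter no set of $V+1$ points.
The hypotheses are as follows.

\begin{condition}\label{c:max}
The set $E$ of maximizers of $\D(\cdot,\mu)$ is nonempty.
\end{condition}
\begin{condition}\label{c:lip}
The function $\D(\cdot,\mu)$ is $L$-Lipschitz.
\end{condition}
\begin{condition}\label{c:reg}
There are $K>0$, an integer $V\ge1$ and a class $\sF$ of VC dimension at most $V$ such that $|\D(x,\nu)-\D(x,\nu')|\le K d_\sF(\nu,\nu')$ for all $x,\nu,\nu'$.
\end{condition}

As is customary, and as is implicit in RJC, suprema over $\sF$ are assumed to be measurable.
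Define the \emph{depth deficit}
\[
G(x)=\max_y\D(y,\mu)-\D(x,\mu).
\]
RJC state Condition~\ref{c:lip} almost everywhere.
Like them, we use it only through the inequality
\begin{equation}\label{eq:lip}
G(x)\le L\dist(x,E)\quad\text{for almost every }x.
\end{equation}
The \emph{discrepancy function} and its inverse are
\[
\alpha(t)=\inf\{G(x):\dist(x,E)>t\},\qquad
\alpha^{-1}(u)=\sup\{t\ge0:\alpha(t)\le u\},
\]
with $\sup\emptyset=0$.
Both are non-decreasing.
RJC write $\alpha(t)=u$ in the second definition, which gives the same number whenever that equation has a solution.
Finally, for $0<\gamma<1$ and $H>0$, put
\[
\rho(H)=\sqrt{\frac{\log(1/\gamma)\vee V\log n}{n}}\ \bigvee\ \frac{\log(1/\gamma)\vee H}{n\epsilon}.
\]

\begin{theorem}\label{thm:main}
Assume Conditions \ref{c:max}--\ref{c:reg}, and draw $\tth$ from \eqref{eq:mech} with $\beta=n\epsilon/(2K)$.
Let $n,d\ge1$, $\epsilon>0$ and $0<\gamma<1$, with $\gamma\le1/2$ if $n=1$.
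\begin{enumerate}[label=(\roman*)]
\item If $\pi=\mathcal N(\theta_\pi,\sigma^2I)$, then with probability at least $1-\gamma$,
\[
\dist(\tth,E)\le\alpha^{-1}\big(20K\rho(H_1)\big),\qquad
H_1=\frac{\dist(\theta_\pi,E)^2}{\sigma^2}+d\log\Big(\frac{\sigma Ln\epsilon}{K}\vee3\Big).
\]
\item If $\pi$ is uniform on a cube of side $R$ that meets $E$, then with probability at least $1-\gamma$,
\[
\dist(\tth,E)\le\alpha^{-1}\Big(20K\Big[\rho(H_2)\vee\frac{\sqrt d}{n}\Big]\Big),\qquad
H_2=d\log\Big(\frac{RLn}{K}\vee2\Big).
\]
The term $\sqrt d/n$ can be deleted if $d\le nV\log n$, and also if $\epsilon\le\sqrt d$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, using the concentration bound of Section~\ref{sec:conc}.

\begin{remark}[Comparison to the original statement]\label{rem:orig}
The main theorem of RJC asserts that there are universal constants $C,c$ such that, with probability at least $1-\gamma$,
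\begin{equation}\label{eq:orig}
\dist(\tth,E)\le C\alpha^{-1}\big(cK\rho(H)\big),
\end{equation}
where $H$ is, for the two priors respectively,
\[
H_1'=\frac{\dist(\theta_\pi,E)^2}{\sigma^2}+d\log\Big(\frac{\sigma Ln\epsilon}{K}\vee d\Big),
\qquad
H_2'=d\log\Big(\frac{Rn}{nb\wedge K/L}\Big).
\]
In the first case they assume $L\ge1$, $n\ge8K/\epsilon$ and $d>2$.
In the second they assume that the cube contains $E$, and $b\le R/2$ is the distance from $E$ to its boundary.
We have $H_1\le H_1'$ because $d\ge3$.
We have $H_2\le H_2'$ because the fraction in $H_2'$ equals $(R/b)\vee(RLn/K)$.
Theorem~\ref{thm:main} thus gives \eqref{eq:orig} with $C=1$ and $c=20$, except in two ranges:
\begin{enumerate}[label=(\alph*)]
\item the prior is uniform, and both $d>nV\log n$ and $\epsilon>\sqrt d$;
\item $n=1$ and $\gamma>1/2$.
\end{enumerate}
In each of these ranges \eqref{eq:orig} is false in general, by Proposition~\ref{prop:false}.
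Neither range arises when $n\ge2$ and $V\ge d$.
In all the applications given by RJC, the bound used for $V$ is at least of order $d$.
\end{remark}

\section{An elementary concentration bound}\label{sec:conc}

The next result holds for any prior and any $\beta$.
It says that the mechanism does nearly as well as any set to which the prior gives enough mass.

\begin{theorem}\label{thm:conc}
Assume Conditions \ref{c:max} and \ref{c:reg}.
Let $S$ be a Borel set with $\pi(S)>0$ on which $G\le\eta$, $\pi$-almost everywhere.
Then, for all $0<\gamma<1$, with probability at least $1-\gamma$,
\begin{equation}\label{eq:conc}
G(\tth)\le\eta+2K\delta+\frac1\beta\log\frac{2}{\gamma\,\pi(S)},
\qquad\text{where}\quad
\delta=1\wedge\sqrt{\frac2n\log\frac{4(2n+1)^V}{\gamma}}.
\end{equation}
\end{theorem}

\begin{remark}[Comparison to earlier arguments]\label{rem:credit}
Step 1 below is the double-sample argument of \citet{VC71}, written with exponential moments.
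The passage from functions to level sets is also known; see \citet{Bar16}, and \citet{Por26}, who combines it with Jensen's inequality as we do.
Step 2 is the utility argument of \citet{MT07}, applied to the population depth.
The same ratio of integrals appears in RJC and in the theory of Gibbs posteriors \citep{MS22}.
In Section~\ref{sec:proof} we shrink the support of the uniform prior toward a maximizer, a device that we know from \citet{BK99}.
\end{remark}

We need one counting fact, due to \citet{Sau72}, \citet{She72} and \citet{VC71}.
Its short proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lem:sauer}
A family of subsets of a $k$-point set which shatters no set of $V+1$ points has at most $(k+1)^V$ members.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\Delta=d_\sF(\hmu,\mu)$, and note that $\Delta\le1$.

\emph{Step 1: the data.}
Take a second sample $X_1',\dots,X_n'$ from $\mu$, a uniform variable $U$ on $(0,1)$, and uniform signs $\xi_1,\dots,\xi_n$, all independent of each other and of the data.
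For $g\in\sF$, set
\[
a_i(g)=\ind{U<g(X_i)}-\ind{U<g(X_i')}.
\]
Given the data, $a_i(g)$ has mean $g(X_i)-\int g\,d\mu$.
So $n\Delta$ is at most the conditional mean of $\sup_g|\sum_ia_i(g)|$.
For $\lambda>0$, we obtain
\[
\E\,e^{\lambda n\Delta}
\le\E\sup_{g}e^{\lambda|\sum_ia_i(g)|}
=\E\sup_{g}e^{\lambda|\sum_i\xi_ia_i(g)|}
\le2(2n+1)^Ve^{n\lambda^2/2}.
\]
The first inequality is Jensen's.
The equality holds because swapping $X_i$ with $X_i'$ preserves the joint law and negates $a_i(g)$ for every $g$.
For the last inequality, condition on everything but the signs.
The vector $(a_i(g))_i\in\{-1,0,1\}^n$ is determined by which of the points $(X_i,U)$, $(X_i',U)$ lie in the subgraph of $g$.
By Lemma~\ref{lem:sauer}, it takes at most $(2n+1)^V$ values.
Bound the supremum by the sum over these values.
Each term has mean at most $2(\cosh\lambda)^n\le2e^{n\lambda^2/2}$.

Markov's inequality now gives $\Pr(\Delta>\lambda)\le2(2n+1)^Ve^{-n\lambda^2/2}$.
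Hence $\Pr(\Delta>\delta)\le\gamma/2$.

\emph{Step 2: the mechanism.}
Fix data with $\Delta\le\delta$, and let $t$ be the upper bound in \eqref{eq:conc}.
By Condition~\ref{c:reg}, $\D(\cdot,\hmu)$ is everywhere within $K\delta$ of $\D(\cdot,\mu)$.
Restricting the normalizing integral in \eqref{eq:mech} to $S$, we get
\[
Q(G>t)\le\frac{\int_{\{G>t\}}e^{\beta(K\delta-G)}\,d\pi}{\int_Se^{\beta(-K\delta-G)}\,d\pi}
\le\frac{e^{\beta(2K\delta+\eta-t)}}{\pi(S)}=\frac\gamma2 .
\]
Adding the two failure probabilities completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
Suppose that $H\ge\log2$, and that $S$ is a closed cube of side $h$ which meets the closure of $E$ and has $\pi(S)\ge e^{-3H}$.
By \eqref{eq:lip}, Theorem~\ref{thm:conc} applies with $\eta=Lh\sqrt d$.
We have $\delta^2\le12\rho(H)^2$: for $n\ge2$ because $4(2n+1)^V\le n^{5V}$, and for $n=1$ because $\delta\le1$ and $\gamma\le1/2$.
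Thus $2K\delta\le7K\rho(H)$.
The last term of the bound \eqref{eq:conc} is at most $2K(\log(1/\gamma)+4H)/(n\epsilon)\le10K\rho(H)$.
So, with probability at least $1-\gamma$,
\begin{equation}\label{eq:cube}
G(\tth)\le Lh\sqrt d+17K\rho(H).
\end{equation}
It remains to choose the cube.

\emph{(i)} Let $M=(\sigma Ln\epsilon/K)\vee3$ and $m=\dist(\theta_\pi,E)/\sigma$, so that $H_1=m^2+d\log M\ge d$.
Let $S$ have side $h=\sigma/M$ and be centered at a point of the closure of $E$ nearest to $\theta_\pi$.
On $S$ we have $\norm{x-\theta_\pi}\le\sigma(m+\sqrt d)$, so the density of $\pi$ there is at least $(3\sigma)^{-d}e^{-m^2-d}$.
Since $3e\le M^2$,
\[
\pi(S)\ge(3eM)^{-d}e^{-m^2}\ge e^{-3H_1},
\qquad\text{while}\qquad
Lh\sqrt d\le\frac{K\sqrt d}{n\epsilon}\le K\rho(H_1).
\]

\emph{(ii)} Let $M=(RLn/K)\vee2$, so that $H_2=d\log M\ge d\log2$.
Obtain $S$ by shrinking the cube that carries $\pi$ by the factor $M$, toward a point of $E$ that it contains.
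By convexity, $S$ stays inside that cube.
Therefore $h=R/M$ and
\[
\pi(S)=M^{-d}=e^{-H_2},\qquad\text{while}\qquad Lh\sqrt d\le\frac{K\sqrt d}{n}.
\]
If $d\le nV\log n$, then $\sqrt d/n\le\rho(H_2)$.
If $\epsilon\le\sqrt d$, then $\sqrt d/n\le d/(n\epsilon)\le2\rho(H_2)$.

In every case, \eqref{eq:cube} gives $G(\tth)\le u$, where $u$ is the argument of $\alpha^{-1}$ in the theorem.
Then $\alpha(t)\le u$ for all $0\le t<\dist(\tth,E)$, and so $\dist(\tth,E)\le\alpha^{-1}(u)$.
\end{proof}

Taking $M=(RLn\epsilon/K)\vee2$ in (ii) shows that the term $\sqrt d/n$ can always be deleted if $n$ is replaced by $n\epsilon$ in $H_2$.

\subsection{Necessity of the restrictions in Theorem~\ref{thm:main}}

This subsection is not used in the proof above.
It shows that the two ranges left out in Remark~\ref{rem:orig} have to be left out.

\begin{proposition}\label{prop:false}
For any constants $C,c>0$, the bound \eqref{eq:orig} fails for some instance in range (a), and for some instance in range (b) under either prior.
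These instances satisfy all the hypotheses of RJC.
\end{proposition}

\begin{proof}
\emph{(a)} Let $\D(x,\nu)=\sup_y\nu(\{y\})(1-\norm{x-y})_+$.
This function satisfies the four axioms of a depth on the class of point masses.
It satisfies Condition~\ref{c:reg} with $K=V=1$, where $\sF$ consists of the indicators of singletons.
Let $\mu$ be the point mass at $0$.
Then $\hmu=\mu$ and $\D(x,\mu)=(1-\norm x)_+$, so that $L=1$, $E=\{0\}$ and $\alpha(t)=t\wedge1$.

Take $\pi$ uniform on $[-1,1]^d$, and set $\gamma=1/2$, $d=n^n$ and $\epsilon=d\log d/(2n)$.
For large $n$ this lies in range (a).
We have $H_2'/(n\epsilon)=2\log(2n)/\log d$, so the right side of \eqref{eq:orig} tends to $0$ as $n\to\infty$.
On the other hand, $e^\beta=d^{d/4}$ and $0\le\D\le1$.
Using $\int_\R e^{-ds^2}ds\le2/\sqrt d$, we find that
\[
\Pr(\norm{\tth}\le1)\le d^{d/4}\,\pi(\norm x\le1)
\le d^{d/4}\int e^{d(1-\norm x^2)}\,\pi(dx)
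\le\big(e\,d^{-1/4}\big)^d\longrightarrow0 .
\]

\emph{(b)} Let $\D=\HD$, $n=1$, $d=3$ and $\mu=\mathcal N(0,I)$.
Then $\D(x,\mu)=\Phi(-\norm x)$, where $\Phi$ is the standard normal distribution function.
We may take $K=L=1$, with $\sF$ the indicators of halfspaces, and $\alpha(t)=\Phi(t)-1/2$.
The empirical depth vanishes except at $X_1$, so $\tth\sim\pi$ for every $\epsilon$.
Fix $\gamma\in(1/2,1)$ with $c\sqrt{\log(1/\gamma)}\le1/4$.
Center either prior at $0$, take $\sigma=\epsilon$ or $R=\epsilon$, and let $\epsilon\to\infty$.
Both $H_1'/\epsilon$ and $H_2'/\epsilon$ tend to $0$, and $\log n=0$.
So the right side of \eqref{eq:orig} is eventually at most $C\alpha^{-1}(1/4)<\infty$, whereas $\norm{\tth}\to\infty$ in probability.
\end{proof}

The failure in range (a) traces back to the lower bound that RJC use for the volume of a Euclidean ball, which omits a factor of order $d^{-d/2}$.

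\appendix
\section{Technical proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sauer}]
We follow \citet{Paj85}.
A $k$-point set has at most $(k+1)^V$ subsets of size at most $V$.
It therefore suffices to show that every nonempty family $\sC$ shatters at least $|\sC|$ sets, which we do by induction on $|\sC|$.
A family with one member shatters the empty set.
Otherwise, pick a point $z$ that lies in some but not all members, and split $\sC$ into the members that contain $z$ and those that do not.
A set shattered by either part omits $z$ and is shattered by $\sC$.
If $T$ is shattered by both parts, then $\sC$ shatters $T\cup\{z\}$ as well.
So the number of sets shattered by $\sC$ is at least the sum of the corresponding numbers for the two parts, which is at least $|\sC|$.
\end{proof}

\end{document}
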